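\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\pz}{P^0}
\newcommand{\ntc}{N_{TC}}
\newcommand{\epem}{e^+e^-}
\newcommand{\gaga}{\gamma\gamma}
\newcommand{\gev}{~{\rm GeV}}
\newcommand{\fb}{~{\rm fb}}
\newcommand{\fbi}{~{\rm fb}^{-1}}
\newcommand{\abi}{~{\rm ab}^{-1}}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\begin{document}

\begin{center}
{\Large\bf\boldmath The Lightest Pseudo-Goldstone Boson at Future
$\epem$ Colliders: the $Z$ Region and the Total Width}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The search for the lightest pseudo-Nambu-Goldstone boson ($\pz$) in
$\epem\to\gamma\pz$ fails for masses between 75 and 130 GeV and gives little
information on absolute branching fractions. We show at leading order that
photon fusion followed by $\pz\to b\bar b$ closes this mass gap with
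$0.3\abi$ at $\sqrt s=500\gev$, where $\gamma\pz$ needs $5\abi$. It also
reaches smaller anomalous couplings than the projected diphoton searches. For
a $\gaga$ collider, we derive a bound on the significance of the interference
between a narrow resonance and any continuum, and show that
$\gaga\to\tau^+\tau^-$ with pure elliptically polarized photons and $\tau$
spin analysis attains it. This signal is not diluted by other decay modes, and
it determines a total width far below the mass resolution.
\end{abstract}

\section{Introduction}

A linear collider can produce any neutral spin-zero state that couples to two
photons. The pseudo-Nambu-Goldstone bosons (PNGB's) of dynamical symmetry
breaking acquire such a coupling from the anomaly, in proportion to the number
of technicolors $\ntc$. The lightest of them, $\pz$, was studied by Casalbuoni,
Deandrea, De Curtis, Dominici, Gatto and Gunion \cite{source}. For $\ntc=4$ and
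$100\fbi$ at $\sqrt s=500\gev$, they found that $\epem\to\gamma\pz$ meets the
discovery criterion $S/\sqrt B\geq3$ only outside the range
$75\gev<m<130\gev$. They also found that a $\gaga$ collider measures
$\Gamma(\pz\to\gaga)B(\pz\to b\bar b)$ precisely, but that the photon recoil
spectrum, needed to separate the two factors, is of little use. Their discovery
estimates all rely on benchmark branching fractions.

Later work has mostly dealt with other masses or other decays. Searches at a $Z$
factory \cite{zpole} concern $m<m_Z$. The $b\bar b$ search in $WW$ fusion
\cite{yue} needs a $WW$ coupling, which the anomaly does not give the $\pz$.
Photon fusion \cite{low} was applied to PNGB's by Lubicz and Santorelli
\cite{ls}, who found no observable signal in one-family technicolor with
$10\fbi$. It was revived for axion-like particles decaying to photons
\cite{steinberg,rt}. The best limit projected in Ref.~\cite{rt} is the
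strongest result we know of that applies to the gap, but the $\pz$ has a
diphoton branching fraction below 1\% there.

In this note we obtain two results. First, photon fusion in the $b\bar b$
channel covers the whole gap. Its main background near $m_Z$ is radiative return
with two unseen photons, which we include. With the mass window and tagging
efficiencies of Ref.~\cite{source}, the luminosity needed at $m=m_Z$ falls by a
factor of 17. Throughout the gap, the reach in $\ntc$ is 1.6 to 3 times better
than that implied by Ref.~\cite{rt}.

Second, a $\gaga$ collider has a $\pz$ signal whose size is fixed by the product
of the $\gaga$ and $\tau^+\tau^-$ partial widths, whatever the other decays may
be. We compute its significance, show that it is optimal for pure beams, and
extract the total width from it. This result is more demanding experimentally
than the first.

Several ingredients of the second result are known. Interference was proposed as
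a probe of the Higgs width by Dixon and Li \cite{dl}. At a photon collider it has
been studied with polarized top quarks \cite{top} and with $\tau$ helicities
\cite{gks}. For light fermions it is chirally suppressed, and in
$\gaga\to h\to b\bar b$ it is only 0.1--0.2\% of the peak \cite{ds}. The use of
transverse spin to lift such a suppression appears in Refs.~\cite{transverse}.
To our knowledge, the bound, its attainment and the resulting width measurement
are new.

All numbers below follow from the displayed formulae and refer to statistical
errors. No events or detectors have been simulated.

\section{$\pz$ phenomenology}

We write $m$ and $\Gamma$ for the mass and total width of the $\pz$, and
$\Gamma_F=B_F\Gamma$ for its partial widths. The couplings we need are
\begin{equation}
{\cal L}=g\,\pz\,\vv E\cdot\vv B-i\sum_f\lambda_f\,\pz\bar f\gamma_5f ,
\qquad
\Gamma_{\gaga}=\frac{g^2m^3}{64\pi},\qquad
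\Gamma_{f\bar f}=\frac{N_c\lambda_f^2m}{8\pi}.
\end{equation}
The benchmark of Ref.~\cite{source} is, up to the sign of $g$,
\begin{equation}
g=\frac{16\,\alpha\ntc}{3\sqrt6\,\pi v},\qquad
\lambda_b=\sqrt{\frac23}\,\frac{m_b}{v},\qquad
\lambda_\tau=-\sqrt6\,\frac{m_\tau}{v},\qquad
\Gamma_{gg}=\frac{\alpha_s^2\ntc^2m^3}{48\pi^3v^2}.
\end{equation}
We take $v=246\gev$, $\alpha=1/137$, $\alpha_s=0.118$ and $m_b=4.5\gev$. Then
$g=0.0822\,(\ntc/4)~{\rm TeV}^{-1}$, $\Gamma_{b\bar b}=2.66\times10^{-5}m$ and
\begin{equation}
\Gamma_{b\bar b}:\Gamma_{\tau\tau}:\Gamma_{gg}:\Gamma_{\gaga}
=1:0.468:0.929\,u:0.0126\,u,\qquad
u=\left(\frac{\ntc}{4}\,\frac{m}{100\gev}\right)^2 .
\label{brs}
\end{equation}

Because of its gluon coupling, this benchmark is strongly constrained by the
LHC. The 2011 data already excluded $\ntc\geq4$ between 110 and 145 GeV
\cite{lhc}. We keep it in order to compare search channels on equal terms. The
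formulae below involve only $g$, $\lambda_\tau$, $B_{b\bar b}$ and $\Gamma$, so
they also apply to a PNGB with no gluon coupling.

\section{$\pz$ production at $\epem$ colliders}

We consider $\epem\to\epem\pz$ at $\sqrt s=2E=500\gev$. We select two jets and
veto energetic electrons and photons more than $\theta_v=50$ mrad from the
beams. Let $W$ and $Y$ be the mass and rapidity of the jet pair, $\theta$ the
jet angle in its rest frame, and $z=m/\sqrt s$. We require
\begin{equation}
|W-m|<5\gev,\qquad |\cos\theta|<c_0=0.8,\qquad
|Y|<Y_0=\min\left(1,\ln\frac{0.6}{z}\right).
\label{cuts}
\end{equation}
Both jets are then at least $14^\circ$ from the beams. As in
Ref.~\cite{source}, the window $\Delta=10\gev$ is assumed to contain the signal.

The rapidity cut is essential. The colliding particles carry momentum fractions
$x_{1,2}=ze^{\pm Y}\leq0.6$. Radiative return with one hard photon has $x_1$ or
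$x_2$ close to 1 and is removed. Annihilation survives if both beams radiate.

The photon flux \cite{fmnr} and the flux of electrons that have radiated
\cite{bfk}, both for angles below $\theta_v$, are $(\alpha/2\pi)F(x)/x$ and
$(\alpha/2\pi)G(x)/x$, where
\begin{align}
F(x)&=[1+(1-x)^2]\left(L_0+2\ln\frac{1-x}{x}\right)-2(1-x),\\
G(x)&=\frac{x}{1-x}\left[(1+x^2)L_0-2x\right],
\qquad L_0=\ln\frac{E^2\theta_v^2}{m_e^2}=20.2 .
\end{align}
Since $dx_1dx_2/x_1x_2=2\,dY\,dW/W$, the $\gaga$ and $\epem$ luminosities per
unit $W$, relative to that of the machine, are $kI$ and $kJ$ with
\begin{equation}
k=\frac2m\left(\frac{\alpha}{2\pi}\right)^2,\qquad
I=\int_{-Y_0}^{Y_0}\!dY\,F(x_1)F(x_2),\qquad
J=\int_{-Y_0}^{Y_0}\!dY\,G(x_1)G(x_2).
\end{equation}
We evaluate them at the centre of the window, using the three-point Simpson
rule. At $m=m_Z$, five points would lower $I$ by 0.2\% and $J$ by 3\%.

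The resonant cross section is $(4\pi^2\Gamma_{\gaga}/m^2)\delta(W-m)$, and the
decay is isotropic. The continuum is
$d\sigma/dc=6\pi\alpha^2Q_q^4(1+c^2)/[W^2(1-c^2)]$, with $c=\cos\theta$. After
the cuts, the signal and the two $b\bar b$ backgrounds are therefore
\begin{align}
\sigma_S&=kI\,\frac{\pi g^2m}{16}\,c_0B_{b\bar b},\label{sigs}\\
\sigma_{\gaga}&=kI\Delta\,\frac{4\pi\alpha^2}{27m^2}
\left[\ln\frac{1+c_0}{1-c_0}-c_0\right],\\
\sigma_{ee}&=kJ\,\frac{3c_0+c_0^3}{4}\,K_b .\label{sigee}
\end{align}
Here $K_q$ is the Born annihilation cross section integrated over the window,
\begin{equation}
K_q=\int_{m-\Delta/2}^{m+\Delta/2}\!dW\,\frac{\pi\bar\alpha^2}{W^2}
\sum_{i,j=L,R}\left|-Q_q+
\frac{g^e_ig^q_j\,W^2}{s_W^2c_W^2(W^2-m_Z^2+im_Z\Gamma_Z)}\right|^2 ,
\end{equation}
with $g_L=T_3-Qs_W^2$, $g_R=-Qs_W^2$, $s_W^2=0.231$ and $\bar\alpha=1/128$. The
four lighter flavors add $34\,\sigma_{\gaga}$ and $\rho\,\sigma_{ee}$, where
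$\rho=2+2K_u/K_b$.

Following Ref.~\cite{source}, a jet is tagged with probability 0.55 if it is a
$b$ jet and 0.03 otherwise. The probabilities for one and two tags are
$e_{1,2}=0.495,\,0.3025$ for $b\bar b$ and $e'_{1,2}=0.0582,\,0.0009$ for the
other flavors. Combining the two samples, the significance at integrated
luminosity $L$ is given by
\begin{equation}
N_\sigma^2=L\,\sigma_S^2\sum_{i=1,2}
\frac{e_i^2}{(e_i+34e'_i)\,\sigma_{\gaga}+(e_i+\rho e'_i)\,\sigma_{ee}} .
\label{nsd}
\end{equation}

\begin{table}[htb]
\centering
\begin{tabular}{l|cccccc}
$m$ (GeV)&75&85&91.2&100&115&130\\\hline
$I$&2890&2690&2580&2430&2130&1720\\
$J$&29.5&41.6&50.9&67.4&98.7&118\\
$K_b$ (pb GeV)&521&7380&29300&2740&346&152\\
$\rho$&4.3&3.6&3.6&3.6&4.0&4.4\\
$B_{b\bar b}$&0.500&0.465&0.444&0.415&0.369&0.327\\\hline
$\sigma_S$ (fb)&1.61&1.40&1.28&1.13&0.876&0.628\\
$\sigma_{\gaga}$ (fb)&2.49&1.59&1.24&0.884&0.509&0.285\\
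$\sigma_{ee}$ (fb)&0.40&7.1&32&3.6&0.58&0.27\\\hline
$N_\sigma$, $100\fbi$&5.9&3.5&1.7&3.9&5.6&5.6\\
$N_\sigma$, $500\fbi$&13&7.8&3.9&8.6&13&12
\end{tabular}
\caption{Photon fusion in the $b\bar b$ channel for $\ntc=4$ and
$\sqrt s=500\gev$. Cross sections include the cuts (\ref{cuts}) but not the
tagging efficiencies.}
\label{tab1}
\end{table}

The results are in Table~\ref{tab1}. With $100\fbi$, the uncovered range shrinks
from 75--130 GeV to within 85--100 GeV. The significance is lowest, 1.7, when
the window contains the $Z$ peak. The gap thus closes at $L\simeq0.3\abi$.

For comparison we treat $\gamma\pz$ in the same way. With the photon between
$20^\circ$ and $160^\circ$, its cross section is $0.9\,(1-z^2)^3\fb$
\cite{source}. The $\gamma f\bar f$ background from initial-state radiation is
\begin{equation}
\frac{2\alpha m}{\pi s}\left[\frac{1+z^4}{1-z^2}
\ln\frac{1+c_\gamma}{1-c_\gamma}-(1-z^2)c_\gamma\right]K_f,
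\qquad c_\gamma=\cos20^\circ ,
\label{isr}
\end{equation}
where $K_\tau$ lacks the color factor 3. At $m=m_Z$ the $b\bar b$,
$\tau^+\tau^-$ and $gg$ signals are 0.36, 0.17 and $0.28\fb$, and their
backgrounds are 133, 30 and $480\fb$. We use the above tags for the first
channel and no losses for the other two. The significances for $100\fbi$ are
then 0.25, 0.31 and 0.13, or 0.42 combined. At 75 and 130 GeV the same procedure
gives 3.2 and 2.9, which reproduces the edges of the gap found in
Ref.~\cite{source}. At $m_Z$, then, $\gamma\pz$ needs $5\abi$, 17 times more
than fusion.

\begin{table}[htb]
\centering
\begin{tabular}{l|cccccc}
$m$ (GeV)&75&85&91.2&100&115&130\\\hline
$g\sqrt{B_{b\bar b}}$ ($10^{-2}~{\rm TeV}^{-1}$)&1.3&1.7&2.3&1.5&1.2&1.1\\
$\ntc$, $b\bar b$ channel&0.8&1.0&1.4&0.9&0.7&0.7\\
$\ntc$, diphoton channel \cite{rt}&2.4&2.3&2.2&2.1&2.0&1.9
\end{tabular}
\caption{Smallest couplings that can be excluded. The first two rows correspond
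to $N_\sigma=2$ with $4\abi$. $\ntc$ is treated as continuous.}
\label{tab2}
\end{table}

Next we compare with the diphoton channel. Ref.~\cite{rt} uses a parametrized
detector simulation of the FCC-ee and ILC runs, including $4\abi$ at 500 GeV.
Its best 95\% CL limit is $g\simeq2\times10^{-3}~{\rm TeV}^{-1}$ for
$B_{\gaga}=1$. We grant this limit on $g\sqrt{B_{\gaga}}$ at every mass and
convert it to $\ntc$ with Eq.~(\ref{brs}). Table~\ref{tab2} shows that the
$b\bar b$ channel reaches further across the whole gap. For $\ntc=1$ and
$m=130\gev$, for instance, it gives $N_\sigma=4.3$, while the diphoton rate is
a tenth of the limit.

These estimates, like those of Ref.~\cite{source}, are at parton level. We have
not computed QCD corrections, resolved-photon processes, beamstrahlung or mass
smearing. We have also omitted $\nu\bar\nu Z$ and $\nu\bar\nu h$ production,
where the jet pair typically has transverse momentum of order $m_W$, against
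less than $2E\theta_v=25\gev$ for the signal. With $500\fbi$ the gap stays
closed if the total background is up to about 60\% larger than computed at the
$Z$ peak, or six times larger at 85 and 100 GeV. Using a running $b$ mass would
lower $B_{b\bar b}$, and $N_\sigma$ in proportion.

\section{$\pz$ production at a $\gaga$ collider}

Resonant rates measure $\Gamma_{\gaga}\Gamma_F/\Gamma$. Additional decay modes
reduce all of them. They are also unchanged if the visible partial widths are
multiplied by a common factor and $\Gamma$ by its square. Interference with the
continuum has neither property. We first find how large its significance can be
in general, and then exhibit a measurement that reaches this limit.

Let $L'=dL_{\gaga}/dW$, and let $\omega$ denote all measured variables other
than $W$. Near the resonance, the event density in any channel has the form
\begin{equation}
L'\left\|c(\omega)+\frac{a(\omega)}{W-m+i\Gamma/2}\right\|^2 .
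\end{equation}
The components of the vectors $c$ and $a$ run over everything that is summed
incoherently, such as unobserved spins and the eigenstates of the beam density
matrix. Non-interfering backgrounds are further components of $c$. The number of
resonant events is $S=(2\pi L'/\Gamma)\int d\omega\,\|a\|^2$.

We assume a Gaussian resolution $\delta$ in $W$. We work in the narrow-resonance
approximation, in which $L'$, $c$ and $a$ are constant on the scales $\delta$
and $\Gamma$. The smeared propagator is
\begin{equation}
w(W)=-i\int_0^\infty dt\,e^{i(W-m)t-\Gamma t/2-\delta^2t^2/2}.
\end{equation}
Only positive $t$ occurs, so Parseval's theorem gives
\begin{equation}
\int dW\,w^2=0,\qquad
\int dW\,|w|^2=\frac{\pi^{3/2}}{\delta}{\cal E},\qquad
{\cal E}=e^{\Gamma^2/4\delta^2}\,{\rm erfc}\frac{\Gamma}{2\delta}.
\label{parseval}
\end{equation}
The factor ${\cal E}$ equals 1 for $\Gamma\ll\delta$ and is still 0.62 at
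$\Gamma=\delta$.

Put $\kappa=c^\dagger a$. The squared modulus of the unsmeared propagator is
$-2/\Gamma$ times its imaginary part. The observed excess over the background
$n_0=L'\|c\|^2$ is therefore
\begin{equation}
n-n_0=2L'\,{\rm Re}\left[\left(\kappa+i\|a\|^2/\Gamma\right)w\right].
\label{excess}
\end{equation}
If events are counted with a weight $q(W,\omega)$, the squared significance is
$[\int q(n-n_0)]^2/\int q^2n_0$. By the Schwarz inequality its maximum is
$\int(n-n_0)^2/n_0$. With Eq.~(\ref{parseval}) this becomes
\begin{equation}
N_\sigma^2=\frac{2\pi^{3/2}{\cal E}L'}{\delta}\int d\omega\,
\frac{\left|\kappa+i\|a\|^2/\Gamma\right|^2}{\|c\|^2}.
\label{general}
\end{equation}
We call the terms containing $|\kappa|^2$ and $\|a\|^4$ respectively
$N_{\rm int}^2$ and $N_{\rm peak}^2$. Since $|\kappa|\leq\|a\|\,\|c\|$, we obtain
\begin{equation}
N_{\rm int}^2\leq\sqrt\pi\,{\cal E}\,\frac{S\,\Gamma}{\delta}.
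\label{bound}
\end{equation}
This holds for every continuum, beam polarization and choice of observables.
Equality requires that $c$ be nonzero and parallel to $a$ for almost all
$\omega$. The size and phase of the continuum then drop out.

We now turn to $\gaga\to\tau^+\tau^-$, neglecting $m_\tau/W$. Let
$\vv n(\theta,\phi)$ be the $\tau^-$ direction. In the Dirac representation the
spinors are $u=\sqrt{W/2}\,(\xi,\ \vv\sigma\!\cdot\!\vv n\,\xi)$ and
$v=\sqrt{W/2}\,(-\vv\sigma\!\cdot\!\vv n\,\chi,\ \chi)$. They satisfy
\begin{equation}
\bar u\gamma_5v=W\xi^\dagger\chi,\qquad
\bar u\vv\gamma v=W\xi^\dagger\vv\sigma_\perp\chi,\qquad
\bar u\gamma^0\gamma_5v=0,
\end{equation}
where $\perp$ means transverse to $\vv n$. In the two QED diagrams the exchanged
$\tau$ has momentum $(0,W(\vv n\mp\hat{\vv z})/2)$. Reducing the products of
three Dirac matrices, we find for photon polarizations $\vv\epsilon_{1,2}$
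\begin{align}
M={}&\frac{2e^2}{\sin^2\theta}\,\xi^\dagger\vv\sigma_\perp\chi\cdot
\left[(\vv\epsilon_1\!\cdot\!\vv n)\vv\epsilon_2
+(\vv\epsilon_2\!\cdot\!\vv n)\vv\epsilon_1
+\cos\theta\,(\vv\epsilon_1\!\cdot\!\vv\epsilon_2)\hat{\vv z}\right]\nonumber\\
&-\frac{ig\lambda_\tau W^3(\vv\epsilon_1\times\vv\epsilon_2)_z}
{2(W^2-m^2+im\Gamma)}\,\xi^\dagger\chi .
\end{align}
We label both photons by $J_z$, with
$\vv\epsilon_\pm=(\hat{\vv x}\pm i\hat{\vv y})/\sqrt2$. Then
$M_{+-}=-M_{-+}=R$ and $M_{\pm\pm}=C_\pm$, where
\begin{equation}
R=-\frac{g\lambda_\tau W^3\,\xi^\dagger\chi}{2(W^2-m^2+im\Gamma)},\qquad
C_\pm=\frac{2e^2e^{\pm2i\phi}}{\sin\theta}\,
\xi^\dagger(\cos\theta\,\sigma_\theta\pm i\sigma_\phi)\chi .
\label{amps}
\end{equation}
The $C_\pm$ agree in magnitude with the massless limit of the helicity
amplitudes in Ref.~\cite{gks}. Signal and continuum differ in both the photon
and the $\tau$ helicities. To make them interfere one needs linear photon
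polarization and transverse $\tau$ spin together.

The spin is supplied by the decays $\tau\to\pi\nu,\,2\pi\nu,\,3\pi\nu$. Each has
a single final spin state, so a fully reconstructed decay projects the $\tau$
on a pure state, with spin along the polarimeter vector \cite{kuhn}. We take
$\xi$ and $\chi$ to be these states. Then $\omega$ consists of $\theta$, $\phi$
and the two polarimeter vectors, referred to the axes
$(\hat{\vv\theta},\hat{\vv\phi},\vv n)$. We assume an acceptance independent of
$\phi$, and call $\varepsilon$ the fraction of $\pz\to\tau^+\tau^-$ decays that
are reconstructed.

We give the photons like-sign circular polarizations $\zeta_i$ and perpendicular
linear polarizations $\ell_i$:
\begin{equation}
\varrho_1=\frac12\begin{pmatrix}1+\zeta_1&\ell_1\\ \ell_1&1-\zeta_1\end{pmatrix},
\qquad
\varrho_2=\frac12\begin{pmatrix}1-\zeta_2&-\ell_2\\-\ell_2&1+\zeta_2\end{pmatrix}.
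\end{equation}
The beams are otherwise alike, so averages over photon energies at fixed $W$
are symmetric under $1\leftrightarrow2$. Define
$\bar\ell=\langle\ell_1\rangle$, $\Lambda=\langle\ell_1\ell_2\rangle$ and the
impurity $d=1-\langle\zeta_1\zeta_2\rangle-\Lambda\geq0$. Contracting the
amplitudes with $\varrho_1\otimes\varrho_2$ gives
\begin{equation}
\langle|M|^2\rangle=\left(1-\frac d2\right)|R|^2
-\bar\ell\,{\rm Re}(R^*D)+\frac14\left(\Lambda|D|^2+d\,\Sigma\right),
\label{msq}
\end{equation}
with $D=C_+-C_-$ and $\Sigma=|C_+|^2+|C_-|^2$. The first term is the known
polarization dependence of the pseudoscalar rate \cite{gg}. It shows that, for
pure beams, trading circular for linear polarization costs no signal.

At fixed $\theta$ and polarimeter vectors, $R$ and $\Sigma$ do not depend on
$\phi$, while $D$ changes sign under $\phi\to\phi+\pi/2$. The cross term in
Eq.~(\ref{general}) therefore integrates to zero, and
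\begin{equation}
N_\sigma^2=N_{\rm peak}^2+N_{\rm int}^2 .
\label{sum}
\end{equation}

To evaluate $N_{\rm int}$, let $a_0$ be the value of $a$ for a pure $J_z=0$
initial state. It satisfies
$2\pi\int d\omega\,|a_0|^2=8\pi^2\varepsilon\,\Gamma_{\gaga}\Gamma_{\tau\tau}/m^2$.
From Eq.~(\ref{msq}),
\begin{equation}
\frac{|\kappa|^2}{\|c\|^2}=|a_0|^2\,
\frac{\bar\ell^{\,2}|D|^2}{\Lambda|D|^2+d\,\Sigma}.
\end{equation}
By Eq.~(\ref{amps}), $|D|^2=\Sigma\,[1-r\cos(4\phi+\phi_0)]$, where
$0\leq r\leq1$ and $\phi_0$ are independent of $\phi$. The $\phi$ average of the
last fraction is thus
\begin{equation}
\frac{\bar\ell^{\,2}}{\Lambda}
\left[1-\frac{d}{\sqrt{(d+\Lambda)^2-\Lambda^2r^2}}\right].
\end{equation}
This decreases with $r$, so it lies between its values at $r=1$ and $r=0$.
Integrating over the remaining variables, we arrive at
\begin{equation}
N_{\rm int}^2=8\pi^{5/2}f\varepsilon\,{\cal E}\,
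\frac{L'\,\Gamma_{\gaga}\Gamma_{\tau\tau}}{m^2\,\delta},\qquad
\frac{\bar\ell^{\,2}}{\Lambda}\left[1-\sqrt{\frac{d}{d+2\Lambda}}\,\right]
\leq f\leq\frac{\bar\ell^{\,2}}{d+\Lambda}.
\label{main}
\end{equation}

Equation~(\ref{main}) has three consequences. First, pure beams with a common
$\ell>0$ have $d=0$ and $f=1$, so the bound (\ref{bound}) is attained. Second,
$N_{\rm int}$ contains no branching fraction. By Eq.~(\ref{sum}) it is a lower
limit on the significance, and other decays cannot erode it until $\Gamma$
approaches the resolution.

Third, the total width becomes measurable. For $\Gamma\ll\delta$, the two terms
of Eq.~(\ref{excess}) have fixed, orthogonal shapes. Their coefficients are
proportional to $\sqrt{\Gamma_{\gaga}\Gamma_{\tau\tau}}$ and to
$\Gamma_{\gaga}\Gamma_{\tau\tau}/\Gamma$. When the continuum dominates the
fluctuations, their relative errors are $1/N_{\rm int}$ and $1/N_{\rm peak}$.
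Hence
\begin{equation}
\frac{\Delta\Gamma}{\Gamma}=
\left(\frac{4}{N_{\rm int}^2}+\frac{1}{N_{\rm peak}^2}\right)^{1/2}.
\label{width}
\end{equation}
The rate for $\gaga\to\pz\to\gaga$, which measures $\Gamma_{\gaga}^2/\Gamma$,
then gives $\Gamma_{\gaga}$. Every other rate gives an absolute $B_F$, with a
relative error $\Delta\Gamma/2\Gamma$ from the width.

It remains to check that Compton backscattering provides a useful $f$. For a
linearly polarized laser, electron polarization $P_e$ and negligible conversion
distance, the spectrum $C(y)$ and the polarizations at energy fraction $y$ are
\cite{ginzburg}
\begin{equation}
C=\frac1{1-y}+1-y-4p(1-p),\quad
\zeta=\frac{P_e\,p\,x_0[1+(1-y)(2p-1)^2]}{C},\quad
\ell=\frac{2p^2}{C}.
\end{equation}
Here $p=y/[x_0(1-y)]$ and $x_0=4E\omega_{\rm laser}/m_e^2$. We choose $x_0=2$,
$P_e=0.85$ and $m=0.6\sqrt{s_{ee}}$, so that $y_1y_2=0.36$. At
$y=0.54,\,0.6,\,2/3$ one has
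\[
C=1.66,\ 2.15,\ 3.33;\qquad \zeta=0.608,\ 0.652,\ 0.680;\qquad
\ell=0.414,\ 0.523,\ 0.600 .
\]
Simpson's rule in rapidity, with weight $C(y_1)C(y_2)$, gives
$\bar\ell=0.517$, $\Lambda=0.264$ and $d=0.315$. Thus $0.39\leq f\leq0.46$.
With the lower value, the benchmark couplings give
\begin{equation}
N_{\rm int}=6.7\;\frac{\ntc}{4}\;\frac{m}{100\gev}
\left(\frac{\varepsilon}{0.1}\;\frac{2\gev}{\delta}\;
\frac{L'}{10\fbi/{\rm GeV}}\right)^{1/2}.
\label{num}
\end{equation}

As an illustration, take $m=m_Z$, $\ntc=4$, $|\cos\theta|<0.8$ and the reference
values of Eq.~(\ref{num}). There are $S=1.6\times10^4$ resonant events over
$b=3.2\times10^4$ continuum events per GeV, so the continuum does dominate.
Weighting in $W$ alone gives
$N_{\rm peak}\geq S/(2\sqrt\pi\,b\,\delta)^{1/2}\simeq35$, and
$N_{\rm int}=6.1$. The width of 5.5 MeV is measured to about 35\%, and the
branching fractions are normalized to about 17\%. By comparison,
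Eq.~(\ref{isr}) puts about $880\fb$ of $\gamma Z$ events under the $0.81\fb$
inclusive recoil signal. That method has an error of about 60\% at this mass,
even with $4\abi$ and a 10 GeV window.

The reference values are demanding. The spectrum above has
$L'=0.94\,k_c^2L_{\rm geom}/\sqrt{s_{ee}}$, where $k_c^2\simeq0.4$ is the
squared conversion probability. The TESLA parameters of Ref.~\cite{nzk} then
give about $1\fbi/{\rm GeV}$ per year, so our example takes about ten years at a
known mass. We have also not shown that a detector can achieve $\delta=2\gev$
and $\varepsilon=0.1$ for $\tau$ pairs with small total transverse momentum.
This may well be optimistic, and the luminosity required grows as
$\delta/\varepsilon$. Imperfect polarimetry would lower $f$. Terms of order
$m_\tau/W$ and loop corrections give the continuum smooth spin asymmetries,
which must be included in $n_0$. Finally, we have not compared our method with
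electron recoil in $e\gamma$ collisions, which has been proposed for the Higgs
boson \cite{xcc}.

\section{Conclusion}

We have addressed two limitations of the linear collider program for the
lightest PNGB.

In $\epem$ collisions, photon fusion with $\pz\to b\bar b$ removes the blind
region around the $Z$. At leading order and for $\ntc=4$, the range 75--130 GeV
is covered with $0.3\abi$ at 500 GeV, against $5\abi$ for associated production.
With $4\abi$ the exclusion reach extends to $\ntc=0.7$--$1.4$, against
$1.9$--$2.4$ for the projected diphoton search.

In $\gaga$ collisions, the squared significance of resonance--continuum
interference cannot exceed $\sqrt\pi\,S\Gamma/\delta$. The $\tau^+\tau^-$
channel attains this bound with pure elliptically polarized beams, and Compton
beams retain about 40\% of the pure-beam value. The resulting signal is
independent of the branching fractions and determines the total width. Whether
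this measurement is practical depends on $\tau$-pair reconstruction, which
calls for a detector study.

\end{document}
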